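\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\medskip\noindent{\bf Proof:}\hspace{1mm}}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{On the Multiplicity of Monotone Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In any long sequence of distinct real numbers, the proportion of subsequences of length $k+1$ which are monotone is shown to be at least
\[k^{-k}e^{-(1+o(1))\sqrt{k}}.\]
This confirms, up to the subexponential factor, a conjecture of Myers that the minimum is $k^{-k}$. The earlier bound, obtained by averaging the Erd\H{o}s--Szekeres theorem, is
\[k^{-k}e^{-(1+o(1))k}.\]
A corresponding bound holds for sequences of every length, and for all posets.
\end{abstract}

\section{Introduction}

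Let $m_k(n)$ be the minimum number of monotone subsequences of length $k+1$ in a sequence of $n$ distinct real numbers. The theorem of Erd\H{o}s and Szekeres \cite{ES} says that $m_k(n)>0$ once $n>k^2$. By averaging, the ratio $m_k(n)/\binom{n}{k+1}$ is non-decreasing in $n$, so we may define the multiplicity constant
\[\mu_k=\lim_{n\to\infty}\frac{m_k(n)}{\binom{n}{k+1}}.\]

Applying the Erd\H{o}s--Szekeres theorem to every set of $k^2+1$ terms gives
\[\mu_k\geq\binom{k^2+1}{k+1}^{-1}=k^{-k}e^{-(1+o(1))k}.\]
For an upper bound, write $n=n_1+\dots+n_k$ with the $n_i$ as equal as possible. Take $k$ decreasing runs of these lengths, each lying entirely above the one before. This sequence has exactly
\[M_k(n)=\sum_{i=1}^k\binom{n_i}{k+1}\]
monotone subsequences of length $k+1$, so $\mu_k\leq k^{-k}$. Myers \cite{My} conjectured that $m_k(n)=M_k(n)$ and, in particular, that $\mu_k=k^{-k}$.

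Myers proved the conjecture for $k=2$, and he also treated sequences whose monotone subsequences of length $k+1$ all run in the same direction. Balogh, Hu, Lidick\'y, Pikhurko, Udvari and Volec \cite{BH} used flag algebras to prove it for $k=3$ and $n$ large. Samotij and Sudakov \cite{SS} proved it for $k$ large and $n\leq k^2+ck^{3/2}/\log k$, where $c>0$ is a constant. None of this bears on $\mu_k$ for large $k$. There, as far as we know, the exponential gap between the two bounds above has not been narrowed.

A sequence $x_1,\dots,x_n$ defines a poset, in which $i\prec j$ if $i<j$ and $x_i<x_j$. Its chains are the increasing subsequences and its antichains are the decreasing ones. Samotij and Sudakov raised the same question for arbitrary posets, and we work in that generality.

\begin{theorem}
Let $k\geq2$. In any poset with $n$ elements, the total number of chains and antichains of size $k+1$ is at least
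\[\frac{M_k(n)}{(k+2)^9\,e^{\sqrt{k}+7}}.\]
In particular,
\[k^{-k}e^{-(1+o(1))\sqrt{k}}\leq\mu_k\leq k^{-k}.\]
\end{theorem}

This settles the problem on the exponential scale, showing that $\mu_k^{1/k}\sim1/k$. It does not prove the exact formula conjectured by Myers.

The idea of counting within a classical proof comes from Conlon's work \cite{C} on the Ramsey multiplicity of complete graphs, where the earlier bound was also obtained by averaging. Conlon ran the proof of Ramsey's theorem in a form that counts. He described its possible courses by lattice paths, and tuned its thresholds so that no course is worse than another. We give a counting form of the proof of the Erd\H{o}s--Szekeres theorem by heights, due to Seidenberg \cite{Se} and, for posets, Mirsky \cite{Mi}.

We begin with the most direct counting version of that proof. It is too weak for our purposes, but it shows what needs to be balanced. The proof of Theorem 1, in Sections 3 to 5, does not depend on it.

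\section{A first count}

Throughout, a binomial coefficient whose upper entry is smaller than its lower entry is zero.

\begin{theorem}
Let $d,k\geq1$ be integers. A poset with $n$ elements has at least $d^{k+1}$ chains of size $k+1$ or at least
\[\binom{\lceil(n-d)/k\rceil-k(d-1)}{k+1}\]
antichains of size $k+1$.
\end{theorem}

\begin{proof}
Let $P_1$ be the whole poset. Given $P_j$, let $L_j$ consist of those of its elements which have fewer than $d$ elements of $P_j$ below them, and put $P_{j+1}=P_j\setminus L_j$. Every element of $P_{j+1}$ has at least $d$ elements of $P_j$ below it. Hence, if $|P_{k+1}|\geq d$, there are at least $d^{k+1}$ chains of size $k+1$.

Otherwise, one of $L_1,\dots,L_k$ has at least $(n-d)/k$ elements. It is therefore enough to show that a poset with $m$ elements, each having fewer than $d$ elements below it, has at least
\[\binom{m-(j-1)(d-1)}{j}\]
antichains of size $j$. This is clear if $j=1$ or if the binomial coefficient vanishes. In the remaining cases, use induction on $m$ and take a maximal element $x$. At least $m-d$ elements are incomparable with $x$. Counting the antichains which avoid $x$ and those which contain it, we find at least
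\[\binom{m-1-(j-1)(d-1)}{j}+\binom{m-1-(j-1)(d-1)}{j-1},\]
which is the required number.
\end{proof}

The two outcomes are balanced when $d$ is about $\frac{e}{e+1}\cdot\frac{n}{k^2}$, which gives
\[\mu_k\geq\big((e+1+o(1))k\big)^{-k}.\]
This is a little worse than averaging, and the fault lies with the sharp threshold. An element with $d-1$ elements below it in its own level obstructs antichains but earns nothing towards chains. An element with many more than $d$ earns no more than one with exactly $d$. We will replace the threshold $d$ by a probability $p$, so that the $i$th available option has weight $p(1-p)^{i-1}$.

\section{Counting along paths}

From now on $0<p<1$, and $W$ is a random set containing each vertex or element independently with probability $p$. We need two definitions.

\medskip
{\bf Definition} {\it Let $G$ be a graph and let $L$ be a list of distinct vertices of $G$. Read $L$ in order. Call a vertex eligible if it is adjacent to every vertex chosen before it, and choose every eligible vertex which lies in $W$. The chosen vertices form the greedy clique of $L$.}

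\medskip
{\bf Definition} {\it For integers $m\geq k\geq1$, let
\[g_k(m,p)=\E\max(k,X),\]
where $X$ has the binomial distribution with parameters $m$ and $p$.}

\medskip
The next result says that a graph with large greedy cliques has many cliques. Encoding a set by the run of a greedy algorithm is a device familiar from the work of Kleitman and Winston \cite{KW}, though they used it for upper bounds.

We also use the Kruskal--Katona theorem \cite{Kr,Ka} in the form given by Lov\'asz \cite{L}. It states that if a family of $j$-sets has $\binom{x}{j}$ members, where $x\geq j$ is real, then for $1\leq i\leq j$ at least $\binom{x}{i}$ sets of size $i$ are contained in members of the family.

\begin{theorem}
Let $m\geq k\geq1$ be integers, and let $G$ be a graph with at most $\binom{m}{k+1}$ cliques of order $k+1$. Then the greedy clique of any list has expected order at most $g_k(m,p)$.
\end{theorem}

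\begin{proof}
Fix $j\geq k+1$. We first note that $G$ has at most $\binom{m}{j}$ cliques of order $j$. If not, their number would be $\binom{x}{j}$ for some real $x\geq j$ with $x>m$. The Kruskal--Katona theorem would then give at least $\binom{x}{k+1}>\binom{m}{k+1}$ cliques of order $k+1$.

Record a run of the algorithm by writing $1$ for each eligible vertex which is chosen and $0$ for each eligible vertex which is not. We may think of this word as a lattice path. Each initial part of the word determines the next eligible vertex, if there is one. That vertex has not been examined before, so it is chosen with conditional probability $p$.

Let $\mathcal{W}_j$ be the set of all words which have exactly $j$ ones and end with a one. Give a word of length $t$ in $\mathcal{W}_j$ the weight $p^j(1-p)^{t-j}$. Let $\mathcal{S}_j\subseteq\mathcal{W}_j$ consist of the words which can occur as an initial part of the record. If $\tau$ is the order of the greedy clique, then $\PP(\tau\geq j)$ is the total weight of $\mathcal{S}_j$.

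Each word in $\mathcal{S}_j$ determines a clique of order $j$, and different words determine different cliques. Indeed, neither of two such words is an initial part of the other. At the first place where they differ, the same vertex is chosen in one run and permanently rejected in the other. Hence
\[|\mathcal{S}_j|\leq\binom{m}{j}.\]

Exactly $\binom{m}{j}$ words of $\mathcal{W}_j$ have length at most $m$, and these are the heaviest words of $\mathcal{W}_j$. Their total weight is the probability that $m$ independent trials produce at least $j$ successes. Therefore $\PP(\tau\geq j)\leq\PP(X\geq j)$, where $X$ is binomial with parameters $m$ and $p$. Summing over $j$,
\[\E\tau\leq k+\sum_{j>k}\PP(X\geq j)=\E\max(k,X).\]
\end{proof}

\section{Balancing the heights}

It remains to find a list which produces a large greedy chain or a large greedy antichain. To do this we give the elements real heights, chosen so that every element contributes the same amount to the antichain side. The recursion defining these heights is of the kind used for the sequential selection of a monotone subsequence from a random sample, as in the work of Samuels and Steele \cite{SaSt}.

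\begin{theorem}
Let $a\geq k\geq1$ and $b\geq l\geq1$ be integers. Suppose that a poset with $n$ elements has at most $\binom{a}{k+1}$ chains of size $k+1$ and at most $\binom{b}{l+1}$ antichains of size $l+1$. Then, for every $0<p<1$,
\[pn\leq\big(1+g_k(a,p)\big)\,g_l(b,p).\]
\end{theorem}

\begin{proof}
Working upwards through the poset, define a random variable $w(x)$ and a number $h(x)$ for each element $x$ by
\[w(x)=\max\{h(y):y\in W,\ y\prec x\},\qquad h(x)=1+\E w(x),\]
where the maximum of the empty set is $0$. Note that $w(x)$ depends only on which elements below $x$ lie in $W$. Let $H$ be the largest value of $h$.

The function $h$ is strictly increasing. To see this, suppose that $y\prec x$. We always have $w(x)\geq w(y)$, and we have $w(x)\geq h(y)$ when $y\in W$. The event $y\in W$ is independent of $w(y)$, so
\[\E w(x)\geq p\,h(y)+(1-p)\,\E w(y)=\E w(y)+p.\]
Thus $h(x)\geq h(y)+p$. In particular, $0\leq w(x)<h(x)\leq H$ for every $x$ and every $W$.

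We consider chains first. List all the elements in decreasing order of $h$, breaking ties arbitrarily, and let $L_x$ be the sublist of elements below $x$. We claim that the greedy clique of $L_x$ in the comparability graph has expected order $h(x)-1$.

The proof is by induction up the poset. If $W$ misses $L_x$, then nothing is chosen and $w(x)=0$. Otherwise, the first chosen element is the first element $y$ of $W$ in $L_x$, and $h(y)=w(x)$. Since $h$ is strictly increasing, the later elements of $L_x$ which are comparable with $y$ are exactly the elements of $L_y$, and none of them has yet been examined. By induction, the conditional expected order of the greedy clique is
\[1+(h(y)-1)=w(x).\]
Taking expectations proves the claim. Theorem 3, applied to the comparability graph, now gives
\begin{equation}\label{height}
H\leq1+g_k(a,p).
\end{equation}

We turn to antichains. For real $s\geq0$, list the elements of $P_s=\{x:h(x)>s\}$ in increasing order of $h$, and consider the greedy clique of this list in the incomparability graph. It consists exactly of the minimal elements of $W\cap P_s$. Indeed, arguing along the list, a minimal element is incomparable with everything chosen before it. Any other element of $W\cap P_s$ lies above a minimal one, which has already been chosen.

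Let $\tau_s$ be the number of these minimal elements. By Theorem 3,
\begin{equation}\label{width}
\E\tau_s\leq g_l(b,p).
\end{equation}
An element $x$ is counted by $\tau_s$ if and only if $x\in W$ and $w(x)\leq s<h(x)$. Hence
\[\int_0^H\tau_s\,ds=\sum_{x\in W}\big(h(x)-w(x)\big).\]
The event $x\in W$ is independent of $w(x)$, and $\E(h(x)-w(x))=1$ by the definition of $h$. Each element of the poset therefore contributes exactly $p$ to the expectation of the right-hand side, and so
\[\int_0^H\E\tau_s\,ds=pn.\]
Together with (\ref{height}) and (\ref{width}), this proves the theorem.
\end{proof}

\section{Choosing the threshold}

The function $g_k(m,p)$ is close to $\max(k,pm)$. When $k=l$ and $a=b=m$, we should therefore take $p$ close to $k/m$, and Theorem 4 then says roughly that $m\geq n/k$. We now make this precise.

\medskip\noindent{\bf Proof of Theorem 1:}
If $n\leq k^2$, then $M_k(n)=0$, so suppose that $n>k^2$. Let $N$ be the larger of the number of chains and the number of antichains of size $k+1$. A poset with no chain of size $k+1$ is a union of $k$ antichains, so $N\geq1$.

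Let $m\geq k+1$ be the least integer with $N\leq\binom{m}{k+1}$. Then
\begin{equation}\label{round}
\binom{m}{k+1}\leq(k+2)N.
\end{equation}
This is clear if $m=k+1$. For larger $m$ it holds because $N>\binom{m-1}{k+1}$ and $m/(m-k-1)\leq k+2$.

Put
\[p=\frac{k+1}{m+1},\qquad q=1-p=\frac{m-k}{m+1},\qquad\nu=pm=k+q,\]
and note that $q\geq1/(k+2)$. A binomial variable $X$ with parameters $m$ and $p$ has mean $\nu\geq k$ and variance $\nu q$. Hence
\[g_k(m,p)\leq\E\max(\nu,X)=\nu+\tfrac12\E|X-\nu|\leq\nu+\tfrac12\sqrt{\nu q}.\]
Theorem 4, with $l=k$ and $a=b=m$, now gives
\begin{align*}
n&\leq m\Big(1+\tfrac12\sqrt{q/\nu}\Big)\Big(1+\nu+\tfrac12\sqrt{\nu q}\Big)\\
&=m\Big(\nu+\sqrt{\nu q}+1+\tfrac12\sqrt{q/\nu}+\tfrac14q\Big)\\
&\leq m\big(k+\sqrt{kq}+4\big).
\end{align*}
Let $m'=\lceil n/k\rceil$. Since $m<(k+1)/p$ and $k\geq2$, it follows that
\begin{equation}\label{gap}
m'-m\leq1+m\sqrt{q/k}+\frac{4m}{k}\leq1+(\sqrt{k}+1)\frac{\sqrt{q}}{p}+\frac{6}{p}.
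\end{equation}

For every integer $i>m$ we have
\[\binom{i}{k+1}\Big/\binom{i-1}{k+1}=\frac{i}{i-k-1}\leq\frac1q.\]
So, whether or not $m'>m$, the logarithm of $\binom{m'}{k+1}/\binom{m}{k+1}$ is at most $\ln(1/q)$ times the right-hand side of (\ref{gap}).

To estimate this product, write $q=e^{-2t}$. The inequality $t\leq\sinh t$ becomes
\[\sqrt{q}\,\ln(1/q)\leq p.\]
Since $q\leq\sqrt{q}$, this also gives
\[\frac{\ln(1/q)}{p}=\ln(1/q)+\frac{q\ln(1/q)}{p}\leq\ln(1/q)+1.\]
Recalling that $1/q\leq k+2$, we obtain
\[\ln\left(\binom{m'}{k+1}\Big/\binom{m}{k+1}\right)\leq\sqrt{k}+7+7\ln(k+2).\]
By (\ref{round}),
\[M_k(n)\leq k\binom{m'}{k+1}\leq k(k+2)^8e^{\sqrt{k}+7}N,\]
which proves the first assertion. The second follows because $M_k(n)/\binom{n}{k+1}\to k^{-k}$ as $n\to\infty$.\hfill$\Box$

\section{Concluding remarks}

The classical proof appears as the limiting case $p=1$ of the argument in Section 4. In that case $h(x)$ is the size of the longest chain with top element $x$. The antichains counted by $\tau_s$ are then the usual levels, and the integral identity says that their sizes add up to $n$.

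The factor $e^{\sqrt{k}}$ in Theorem 1 comes from the difference between $g_k(m,p)$ and $\max(k,pm)$, which matters only when $pm$ is near $k$. It disappears when one direction dominates. For example, suppose that $l=k$ and $a\leq b/2$ in Theorem 4, and take $p=3k/(2b)$. The Chernoff bounds then give $n\leq(1+e^{-\Omega(k)})(k+1)b$. As $n\to\infty$, this puts the number of antichains within a factor $O(k)$ of $M_k(n)$. To remove the factor $e^{\sqrt{k}}$ in general, one would have to understand posets in which chains and antichains are comparably rare.

The method also works with more than two directions. Call a colouring of the pairs of $\{1,\dots,n\}$ transitive if, whenever $x<y<z$ and the pairs $xy$ and $yz$ have the same colour, the pair $xz$ has that colour too.

\begin{theorem}
Let $m\geq k\geq1$ be integers. Suppose that a transitive $r$-colouring of the pairs of $\{1,\dots,n\}$ has at most $\binom{m}{k+1}$ cliques of order $k+1$ in each colour. Then, for every $0<p<1$,
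\[pn\leq\big(1+g_k(m,p)\big)^r.\]
\end{theorem}

\begin{proof}
Each colour $c$ defines a poset. Using the same set $W$ for all colours, define $h_c$ and $w_c$ as in the proof of Theorem 4. By (\ref{height}), every $h_c$ is at most $1+g_k(m,p)$.

To each $x\in W$ assign the box
\[\prod_{c=1}^r\big(w_c(x),h_c(x)\big].\]
These boxes are disjoint, since $h_c(y)\leq w_c(x)$ whenever $y<x$ lie in $W$ and $yx$ has colour $c$. They all lie in a cube of side $1+g_k(m,p)$.

The event $x\in W$ and the variables $w_1(x),\dots,w_r(x)$ depend on disjoint sets of elements, so they are independent. Each side of the box has expected length $1$. The expected total volume of the boxes is therefore $pn$, and the result follows.
\end{proof}

Consider a long sequence of points in $\mathbb{R}^d$, no two agreeing in any coordinate. Colouring each pair by the signs of its difference gives a transitive colouring with $r=2^d$ colours. Taking $p=k/m$ in Theorem 5, we see that the proportion of subsequences of length $k+1$ which are monotone in every coordinate is at least
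\[k^{-(2^d-1)k}e^{-O_d(\sqrt{k})}.\]

This is again sharp up to the last factor. Order $[k]^{r-1}\times[t]$ lexicographically and send $z$ to $\sum_i z_iK^{-i}\epsilon_i$, where $\epsilon_1,\dots,\epsilon_r$ are the vectors in $\{-1,1\}^d$ and $K$ is large in terms of $k$ and $t$. The colour of a pair is determined by the first place where its members differ. Only the last colour contains cliques of order $k+1$, and their proportion tends to $k^{-(r-1)k}$ as $t\to\infty$.

Finally, Theorem 3 holds for all graphs, and it is only the construction of the lists in Section 4 that needs an order. Every perfect graph on $k^2+1$ vertices has a clique or an independent set of size $k+1$. Is it true that, in every large perfect graph, such sets make up a proportion of at least $k^{-k}e^{-o(k)}$?

\end{document}
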